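\documentclass[reqno,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\szc}{\mathrm{Sz}(\T)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Orthogonal polynomials]{Boundary values of Schur functions, zeroes,\\
and asymptotics of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\phi_n\}$ and $\{f_n\}$ be the orthonormal polynomials and the Schur
functions of a Szeg\H{o} measure on the unit circle. Bessonov and Denisov
described the convergence of $|\phi_n(\xi)|$, at almost every point $\xi$ of the
circle, in terms of the zeroes of $\phi_n$ and in terms of $f_n$. We give a short
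elementary proof of their theorem. It rests on a two-term formula for $\phi_n$
near $\xi$, which we read off the recurrence relations, and on a version of Abel's
theorem for Schur's algorithm.
\end{abstract}

\maketitle

\section{Introduction}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue
measure on $\T$. Throughout the paper, $\mu = w\,dm+\mu_s$ is a probability measure
on $\T$ from the Szeg\H{o} class $\szc$, that is, $\mu_s$ is singular and
$\log w\in L^1(\T)$. Its Schur function $f$ and the Schur iterates $f_n$ are the
analytic maps of $\D$ into itself given by
\begin{equation}\label{schur}
\frac{1+zf(z)}{1-zf(z)}=\int_\T\frac{1+\bar\xi z}{1-\bar\xi z}\,d\mu(\xi),
\qquad f_0=f,\qquad
zf_{n+1}(z)=\frac{f_n(z)-a_n}{1-\bar a_nf_n(z)},
\end{equation}
where $a_n=f_n(0)$. We write $\phi_n$ for the orthonormal polynomials of $\mu$ with
positive leading coefficients, and put $\phi_n^*(z)=z^n\ov{\phi_n(1/\bar z)}$. The
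zero set $Z(\phi_n)$ of $\phi_n$ lies in $\D$. By the theorems of Szeg\H{o} and
Geronimus,
\begin{equation}\label{rec}
\phi_{n+1}=\frac{z\phi_n-\bar a_n\phi_n^*}{\sqrt{1-|a_n|^2}},\qquad
\phi_{n+1}^*=\frac{\phi_n^*-a_nz\phi_n}{\sqrt{1-|a_n|^2}},\qquad
\phi_0=\phi_0^*=1.
\end{equation}
These facts can be found in Sections 1.5, 1.7, and 3.1 of \cite{Simon}.

\medskip

Let $D_\mu\in H^2$ be the Szeg\H{o} function: it is outer, $D_\mu(0)>0$, and
$|D_\mu|^2=w$ almost everywhere on $\T$. The Poisson integral of $\mu$ and the
entropy function of Bessonov and Denisov \cite{BD} can be written as
$$
\P(\mu,z)=\frac{1-|zf(z)|^2}{|1-zf(z)|^2},\qquad
\K(\mu,z)=\log\frac{\P(\mu,z)}{|D_\mu(z)|^2},\qquad z\in\D.
$$
Call a point $\xi\in\T$ \emph{regular} if $f$ and $D_\mu$ have non-tangential limits
at $\xi$ and
\begin{equation}\label{reg}
|f(\xi)|<1,\qquad |D_\mu(\xi)|^2=\frac{1-|f(\xi)|^2}{|1-\xi f(\xi)|^2}.
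\end{equation}
Almost every point is regular. Indeed, by Fatou's theorem the boundary values of
$\P(\mu,\cdot)$ equal $w>0$ almost everywhere, while those of the nonzero bounded
analytic function $1-zf$ vanish only on a null set. At a regular point we have
$\K(\mu,r\xi)\to0$ as $r\to1$. Moreover, by induction, every $f_n$ has a
non-tangential limit $f_n(\xi)\in\D$, and the recursion in \eqref{schur} remains
valid for $z=\xi$.

\medskip

Our first result says that the number $f_n(\xi)$ governs both $f_n$ and $\phi_n^*$
at distances of order $1/n$ from $\xi$. For $n>a>0$, put $r_{a,n}=1-a/n$.

\begin{Thm}\label{t1}
Let $\mu\in\szc$ and let $\xi$ be a regular point. Then
\begin{equation}\label{radial}
\lim_{n\to\infty}\bigl(f_n(r_{a,n}\xi)-f_n(\xi)\bigr)=0
\end{equation}
for every $a>0$. Furthermore, uniformly for $s$ in compact subsets of $\C$,
\begin{equation}\label{local}
\phi_n^*(\xi e^{s/n})=C_n\bigl(1+\gamma_ne^s+o(1)\bigr),\qquad n\to\infty,
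\end{equation}
where the numbers $\gamma_n$, $C_n$ do not depend on $s$ and satisfy
\begin{equation}\label{const}
|\gamma_n|=|f_n(\xi)|,\qquad |C_n|^2=\frac{|D_\mu(\xi)|^{-2}}{1-|\gamma_n|^2}.
\end{equation}
\end{Thm}

To first order in the coefficients, $f_n(z)$ is the tail $\sum_{k\ge0}a_{n+k}z^k$ of
a power series. The next estimate is thus a nonlinear counterpart of the inequality
behind Abel's theorem.

\begin{Thm}\label{t2}
Let $\mu\in\szc$ and let $\xi$ be a regular point. Then
$$
|f_n(z)|\le5\,\frac{|\xi-z|}{1-|z|}\,\sup_{k\ge n}|f_k(\xi)|,
\qquad z\in\D,\quad n\ge0.
$$
\end{Thm}

We apply these two results to the pointwise asymptotics of orthogonal polynomials.
Szeg\H{o} proved that $\phi_n^*\to D_\mu^{-1}$ in $\D$. What remains of this
relation almost everywhere on $\T$ is the subject of the nonlinear Carleson problem;
see \cite{Polt}, \cite{Den}, and the account of these works in \cite{BN}. The
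equivalence of $(a)$--$(d)$ below is the main result of \cite{BD} (Theorem~3 there).
For $0<\rho<1$, the Stolz angle $S^*_\rho(\xi)$ is the convex hull of
$\rho\D\cup\{\xi\}$.

\begin{Thm}\label{t3}
Let $\mu\in\szc$ and $a>0$. For all $\xi\in\T$ outside a set of Lebesgue measure
zero, each of the following conditions implies the other four:
\begin{itemize}
\item[$(a)$] $\lim_{n\to\infty}|\phi_n^*(\xi)|^2=|D_\mu(\xi)|^{-2}$,
\item[$(b)$] $\lim_{n\to\infty}n\dist(Z(\phi_n),\xi)=+\infty$,
\item[$(c)$] $\lim_{n\to\infty}f_n(r_{a,n}\xi)=0$,
\item[$(d)$] $\lim_{n\to\infty}\sup_{z\in S^*_\rho(\xi)}|f_n(z)|=0$ for all
$\rho\in(0,1)$,
\item[$(e)$] $\lim_{n\to\infty}f_n(\xi)=0$.
\end{itemize}
Conditions $(b)$--$(e)$ are equivalent, and imply $(a)$, at every regular point.
\end{Thm}

The proof in \cite{BD} goes through $\mathrm{BMO}$-type bounds, a weak-type estimate
for harmonic conjugates, the M\'at\'e--Nevai--Totik theorem \cite{MNT}, compactness
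arguments for sums of Poisson kernels, a limiting equation for the argument of
$\phi_n$, and polynomials of the second kind. Condition $(e)$ appears near its end,
as a step towards $(d)$. Here we compare each condition with $(e)$ directly, and none
of these tools is needed. Apart from the facts recalled above, we use only the
Poisson formula in $H^2$, the invariant metrics of the disk (see \cite{Garnett} for
both), and the theorems of Hurwitz, Egorov, and Lebesgue.

\medskip

Several ideas come from earlier work. Lemma \ref{l1} is known, and we reprove it in a
few lines: the identity in it is Khrushchev's \cite{KH}, and the inequality follows
from the entropy formula of \cite{BD}. Bessonov \cite{B21} applied that inequality at
the points $r_{a,n}\xi$ to reprove the M\'at\'e--Nevai--Totik theorem, and the first
step of Lemma \ref{l2} follows him; see also Bessonov and Nicolau \cite{BN}. The
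polynomials $\phi_n^*-zf_n(\lambda)\phi_n$ with a frozen $\lambda\in\D$ occur in
\cite{BD}, \cite{BN}; we freeze $\lambda$ on the circle. Two-term local
approximations similar to \eqref{local} were derived from the asymptotics of
reproducing kernels by Poltoratski \cite{Polt} for Dirac systems, and by Alexis,
Mnatsakanyan, and Thiele \cite{AMT}, who used them to prove an $SU(2)$ analog of the
equivalence of $(a)$ and $(b)$. We get \eqref{local} instead by perturbing the
spectral parameter in the recurrence, a device familiar from the work of Avila, Last,
and Simon \cite{ALS}. The use of density points of Egorov sets to exploit $(a)$ is
taken from \cite{BD}.

\medskip

Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s2} and \ref{s3}.
Section \ref{s4} deduces Theorem~\ref{t3} from them.

\section{Two lemmas and proof of Theorem \ref{t1}}\label{s2}
We first combine the two recursions. Let $\lambda$ be a point of $\D$ or a regular
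point, and let $c=\lambda f_{k+1}(\lambda)$. By \eqref{rec},
$$
\sqrt{1-|a_k|^2}\,(\phi_{k+1}^*-c\phi_{k+1})=(1+\bar a_kc)\phi_k^*-(a_k+c)z\phi_k.
$$
By \eqref{schur}, we have $1+\bar a_kc=(1-|a_k|^2)/(1-\bar a_kf_k(\lambda))$ and
$a_k+c=(1+\bar a_kc)f_k(\lambda)$. Hence, for all $z\in\C$,
\begin{equation}\label{key}
\phi_{k+1}^*(z)-\lambda f_{k+1}(\lambda)\phi_{k+1}(z)
=t_k(\lambda)\bigl(\phi_k^*(z)-zf_k(\lambda)\phi_k(z)\bigr),
\end{equation}
where $t_k=\sqrt{1-|a_k|^2}/(1-\bar a_kf_k)$. Define
$$
G_k(\lambda)=\phi_k^*(\lambda)-\lambda f_k(\lambda)\phi_k(\lambda).
$$
Then $G_0(\lambda)=1-\lambda f(\lambda)$, and \eqref{key} with $z=\lambda$ reads
$G_{k+1}=t_kG_k$. In particular, $G_k(\lambda)\ne0$.

\begin{Lem}\label{l1}
At every regular point $\xi$, we have
\begin{equation}\label{khr}
|D_\mu(\xi)G_k(\xi)|^2=1-|f_k(\xi)|^2,\qquad k\ge0.
\end{equation}
At every point $\lambda\in\D$, we have
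\begin{equation}\label{ent}
(1-|\lambda|^2)\sum_{k\ge0}\frac{|f_k(\lambda)|^2}{1-|f_k(\lambda)|^2}
\le e^{\K(\mu,\lambda)}-1.
\end{equation}
\end{Lem}

\noindent{\bf Proof.}
Put $W_k(\lambda)=(1-|\lambda f_k(\lambda)|^2)/|G_k(\lambda)|^2$. Schur's algorithm
gives $1-|\lambda f_{k+1}|^2=|t_k|^2(1-|f_k|^2)$. Therefore
$W_{k+1}=(1-|f_k|^2)/|G_k|^2$, and
\begin{equation}\label{tele}
W_k(\lambda)-W_{k+1}(\lambda)
=W_{k+1}(\lambda)\,(1-|\lambda|^2)\frac{|f_k(\lambda)|^2}{1-|f_k(\lambda)|^2}.
\end{equation}
At a regular point, \eqref{tele} and \eqref{reg} give
$W_k(\xi)=W_0(\xi)=|D_\mu(\xi)|^2$, which is \eqref{khr}. So the functions $D_\mu G_k$
and $zf_k$, both in $H^2$, satisfy $|D_\mu G_k|^2+|zf_k|^2=1$ almost everywhere on
$\T$. By the Poisson formula and the Cauchy--Schwarz inequality, this sum is at most
$1$ in $\D$. In other words, $W_k\ge|D_\mu|^2$ in $\D$ for all $k$. Use this bound on
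the right-hand side of \eqref{tele} and sum over $k<n$. The left-hand sides add up to
$W_0(\lambda)-W_n(\lambda)\le\P(\mu,\lambda)-|D_\mu(\lambda)|^2$. Dividing by
$|D_\mu(\lambda)|^2$ and letting $n\to\infty$, we get \eqref{ent}. \qed

\medskip

Next, we transfer \eqref{ent} to the circle. The pseudohyperbolic and hyperbolic
distances
$$
\delta(u,v)=\Bigl|\frac{u-v}{1-\bar uv}\Bigr|,\qquad
d(u,v)=\log\frac{1+\delta(u,v)}{1-\delta(u,v)}
$$
are metrics on $\D$ invariant under its conformal automorphisms. So, for a regular
point $\xi$ and $z\in\D$, formula \eqref{schur} gives
\begin{equation}\label{inv}
\delta\bigl(f_k(\xi),f_k(z)\bigr)=\delta\bigl(\xi f_{k+1}(\xi),zf_{k+1}(z)\bigr),
\end{equation}
and the same holds for $d$. The length element of $d$ is $2|du|/(1-|u|^2)$, whence,
for $0\le r\le 1$,
\begin{equation}\label{hyp}
|u-v|\le d(u,v),\qquad d(ru,u)\le\frac{2(1-r)|u|}{1-|u|},\qquad
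e^{d(0,u)}=1+\frac{2|u|}{1-|u|}.
\end{equation}

\begin{Lem}\label{l2}
If $\xi$ is a regular point, then \eqref{radial} holds for every $a>0$, and
$$
\sigma_n=\frac1n\sum_{k=0}^{n-1}\frac{|f_k(\xi)|}{1-|f_k(\xi)|}\to0,
\qquad n\to\infty.
$$
\end{Lem}

\noindent{\bf Proof.}
Fix $a>0$. For $n>a$, write $r=r_{a,n}$ and $x_k=|f_k(r\xi)|$. Since $1-r^2\ge a/n$,
inequality \eqref{ent} shows that
$$
\kappa_n=\frac1n\sum_{k=0}^n\frac{x_k^2}{1-x_k^2}
\le\frac{e^{\K(\mu,r\xi)}-1}{a}\to0.
$$
We have $x/(1-x)\le x+2x^2/(1-x^2)$ on $[0,1)$, so, by the Cauchy--Schwarz
inequality,
$$
\eps_n=\frac1n\sum_{k=0}^n\frac{x_k}{1-x_k}\le\sqrt{2\kappa_n}+2\kappa_n\to0.
$$
Let $d_k=d(f_k(\xi),f_k(r\xi))$. By \eqref{inv} and rotation invariance,
$d_k=d(f_{k+1}(\xi),rf_{k+1}(r\xi))$. The triangle inequality and \eqref{hyp} now
give
$$
d_{k+1}\le d_k+\frac{2a}{n}\cdot\frac{x_{k+1}}{1-x_{k+1}}.
$$
Thus $d_k\le\eta_n$ for $0\le k\le n$, where
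$\eta_n=d(f(\xi),f(r_{a,n}\xi))+2a\eps_n$. Since $f(r_{a,n}\xi)\to f(\xi)\in\D$, we
have $\eta_n\to0$. The case $k=n$ proves \eqref{radial}. Finally, exponentiate the
inequality $d(0,f_k(\xi))\le\eta_n+d(0,f_k(r\xi))$ and average over $k<n$. By
\eqref{hyp}, this yields $1+2\sigma_n\le e^{\eta_n}(1+2\eps_n)\to1$. \qed

\medskip

For $0<R\le n$, let $\Omega_{n,R}=\{\xi e^{s/n}:|s|\le R\}$. This set is invariant
under the reflection $z\mapsto1/\bar z$, which replaces $s$ by $-\bar s$, and
\begin{equation}\label{discs}
\{z:|z-\xi|\le R/(2n)\}\subset\Omega_{n,R}\subset\{z:|z-\xi|\le e^R/n\}.
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.}
Only \eqref{local} and \eqref{const} are left to prove. Put $c_k=\xi f_k(\xi)$ and
consider the polynomials
$$
q_k=\phi_k^*-c_k\phi_k,\qquad
q_k^*(z)=z^k\ov{q_k(1/\bar z)}=\phi_k(z)-\bar c_k\phi_k^*(z).
$$
Solving for $\phi_k$ and $\phi_k^*$, we find
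\begin{equation}\label{back}
\phi_k=\frac{q_k^*+\bar c_kq_k}{1-|c_k|^2},\qquad
\phi_k^*=\frac{q_k+c_kq_k^*}{1-|c_k|^2}.
\end{equation}
We claim that $q_n$ is almost constant on $\Omega_{n,R}$. Let $p_k=q_k/G_k(\xi)$.
Dividing \eqref{key} with $\lambda=\xi$ by $G_{k+1}(\xi)=t_k(\xi)G_k(\xi)$, we obtain
\begin{equation}\label{step}
p_{k+1}(z)-p_k(z)=(\xi-z)f_k(\xi)\,\frac{\phi_k(z)}{G_k(\xi)},\qquad p_0=1.
\end{equation}
Fix $R$, take $n\ge R$, and let $\|\cdot\|$ be the supremum norm on $\Omega_{n,R}$.
For $k\le n$, the symmetry of this set gives $\|q_k^*\|\le e^R\|q_k\|$, so
$\|\phi_k\|\le e^R\|q_k\|/(1-|c_k|)$ by \eqref{back}. From \eqref{discs} and
\eqref{step} we then get
$$
\|p_{k+1}-p_k\|\le\theta_k\|p_k\|,\qquad
\theta_k=\frac{e^{2R}}{n}\cdot\frac{|f_k(\xi)|}{1-|f_k(\xi)|}.
$$
Hence $1+\|p_{k+1}-1\|\le(1+\theta_k)(1+\|p_k-1\|)$. Iterating and using
Lemma~\ref{l2}, we see that
$$
\|p_n-1\|\le\exp(e^{2R}\sigma_n)-1\to0,\qquad n\to\infty.
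$$
For $z=\xi e^{s/n}$, the second formula in \eqref{back} takes the form
$$
\phi_n^*(z)=C_n\Bigl(p_n(z)+\gamma_ne^s\,\ov{p_n(1/\bar z)}\Bigr),\qquad
C_n=\frac{G_n(\xi)}{1-|c_n|^2},\quad
\gamma_n=c_n\xi^n\frac{\ov{G_n(\xi)}}{G_n(\xi)}.
$$
This gives \eqref{local} uniformly for $|s|\le R$, and \eqref{const} follows from
\eqref{khr}. \qed

\section{A contraction estimate and proof of Theorem \ref{t2}}\label{s3}
In Lemma \ref{l2} we used \eqref{inv} in the direction of increasing $k$. Now we use
it in the opposite direction, where multiplication by $z$ acts as a contraction.

\begin{Lem}\label{l3}
Let $\xi\in\T$, $z,v\in\D$, and $|u|\le1/5$. Then
$$
\delta(\xi u,zv)\le2|u||\xi-z|+\frac{1+|z|}{2}\,\delta(u,v).
$$
\end{Lem}

\noindent{\bf Proof.}
We have $\delta(\xi u,zu)\le|u||\xi-z|/(1-|u|^2)\le2|u||\xi-z|$. With $r=|z|$, we
also have
$$
\frac{|1-\bar uv|}{|1-r^2\bar uv|}\le1+\frac{(1-r^2)|u|}{1-|u|}\le1+\frac{1-r}{2},
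$$
and so
$$
\delta(zu,zv)=r\,\frac{|1-\bar uv|}{|1-r^2\bar uv|}\,\delta(u,v)
\le\frac{1+r}{2}\,\delta(u,v).
$$
The triangle inequality completes the proof. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.}
Put
$$
\eps=\sup_{k\ge n}|f_k(\xi)|,\qquad
M=\sup_{k\ge n}\delta\bigl(f_k(\xi),f_k(z)\bigr)\le1.
$$
Since $|f_n(z)|<1$ and $|\xi-z|\ge1-|z|$, there is nothing to prove if $\eps>1/5$.
Otherwise, \eqref{inv} and Lemma~\ref{l3} with $u=f_{k+1}(\xi)$, $v=f_{k+1}(z)$ give
$$
M\le2\eps|\xi-z|+\frac{1+|z|}{2}\,M,\qquad\text{that is,}\qquad
M\le4\eps\,\frac{|\xi-z|}{1-|z|}.
$$
As $|f_n(z)|=\delta(0,f_n(z))\le\eps+M$, the theorem follows. \qed

\section{Proof of Theorem \ref{t3}}\label{s4}
Let $\xi$ be a regular point, and let $\gamma_n$, $C_n$ be as in Theorem \ref{t1}.
Condition $(e)$ means that $\gamma_n\to0$. We compare it with each of the other
conditions. Only the last step discards a further null set.

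\medskip

\noindent$(c)\Leftrightarrow(e)$. This is immediate from \eqref{radial}.

\medskip

\noindent$(d)\Leftrightarrow(e)$. The radius $[0,\xi)$ lies in $S^*_\rho(\xi)$, so
$(d)$ implies $(e)$. Every point $z\ne\xi$ of $S^*_\rho(\xi)$ has the form
$(1-t)\xi+tu$ with $0<t\le1$ and $|u|<\rho$. For such a point,
$|\xi-z|\le t(1+\rho)$ and $1-|z|\ge t(1-\rho)$. By Theorem~\ref{t2},
$$
\sup_{z\in S^*_\rho(\xi)}|f_n(z)|\le5\,\frac{1+\rho}{1-\rho}\,\sup_{k\ge n}|f_k(\xi)|,
$$
so $(e)$ implies $(d)$.

\medskip

\noindent$(b)\Leftrightarrow(e)$. By \eqref{discs}, condition $(b)$ says that, for
every $R$, the polynomial $\phi_n$ has no zeroes in $\Omega_{n,R}$ once $n$ is large.
By the symmetry of $\Omega_{n,R}$, we may replace $\phi_n$ by $\phi_n^*$ here. Thus
$(b)$ holds if and only if, for every $R$, the entire functions
$g_n(s)=\phi_n^*(\xi e^{s/n})/C_n$ have no zeroes in the disk $|s|\le R$ for large
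$n$. If $\gamma_n\to0$, then $g_n\to1$ locally uniformly by \eqref{local}, and $(b)$
holds. If not, then $\gamma_n\to\gamma\ne0$ along a subsequence, and along it
$g_n(s)\to1+\gamma e^s$ locally uniformly. This limit is nonconstant and has a zero,
so $(b)$ fails by Hurwitz's theorem.

\medskip

\noindent$(e)\Rightarrow(a)$. Take $s=0$ in \eqref{local} and use \eqref{const}.

\medskip

\noindent$(a)\Rightarrow(e)$ for almost every $\xi$. Let $A$ be the measurable set of
regular points at which $(a)$ holds. By Egorov's theorem, $A$ is the union of a null
set and countably many measurable sets $E$, on each of which
$|\phi_n^*|\to|D_\mu|^{-1}$ uniformly. By Lebesgue's density theorem, it is enough to
prove $(e)$ when $\xi\in E$ is a density point of such a set. Being a uniform limit
of continuous functions, the restriction of $|D_\mu|^{-1}$ to $E$ is continuous.
Therefore
\begin{equation}\label{seq}
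|\phi_n^*(\zeta_n)|\to|D_\mu(\xi)|^{-1}
\qquad\text{whenever }\zeta_n\in E,\ \zeta_n\to\xi.
\end{equation}
Choose $\tau_n^\pm\in[-\pi,\pi]$ so that $\gamma_ne^{i\tau_n^\pm}=\pm|\gamma_n|$. Since
$\xi$ is a density point, the measure of the set
$\{\tau\in[-\pi,\pi]:\xi e^{i\tau/n}\notin E\}$ tends to zero. So, for large $n$,
there are points $\zeta_n^\pm\in E$ of the form
$\zeta_n^\pm=\xi\exp\bigl(i(\tau_n^\pm+o(1))/n\bigr)$. By \eqref{local},
$|\phi_n^*(\zeta_n^\pm)|=|C_n|\bigl(1\pm|\gamma_n|+o(1)\bigr)$, and hence
$$
|\phi_n^*(\zeta_n^+)|-|\phi_n^*(\zeta_n^-)|=|C_n|\bigl(2|\gamma_n|+o(1)\bigr).
$$
The left-hand side tends to zero by \eqref{seq}, while $|C_n|\ge|D_\mu(\xi)|^{-1}>0$
by \eqref{const}. Thus $\gamma_n\to0$, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{AMT}
M.~Alexis, G.~Mnatsakanyan, and C.~Thiele.
One sided orthogonal polynomials and a pointwise convergence result for
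$SU(2)$-valued nonlinear Fourier series. arXiv:2507.05124, 2025.

\bibitem{ALS}
A.~Avila, Y.~Last, and B.~Simon.
Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with
absolutely continuous spectrum. \emph{Anal. PDE}, 3:81--108, 2010.

\bibitem{B21}
R.~Bessonov.
Entropy function and orthogonal polynomials. arXiv:2104.11196, 2021.

\bibitem{BD}
R.~Bessonov and S.~Denisov.
Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials.
\emph{J. Funct. Anal.}, 280:109002, 2021. arXiv:1911.11280.

\bibitem{BN}
R.~Bessonov and A.~Nicolau.
From local to global asymptotic behaviour of orthogonal polynomials.
arXiv:2606.04640, 2026.

\bibitem{Den}
S.~Denisov.
Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform.
arXiv:2605.25108, 2026.

\bibitem{Garnett}
J.~Garnett.
\emph{Bounded Analytic Functions}. Academic Press, New York, 1981.

\bibitem{KH}
S.~Khrushchev.
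Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued
fractions in $L^2(\T)$. \emph{J. Approx. Theory}, 108:161--248, 2001.

\bibitem{MNT}
A.~M\'at\'e, P.~Nevai, and V.~Totik.
Szeg\H{o}'s extremum problem on the unit circle.
\emph{Ann. of Math. (2)}, 134:433--453, 1991.

\bibitem{Polt}
A.~Poltoratski.
Pointwise convergence of the non-linear Fourier transform. arXiv:2103.13349.

\bibitem{Simon}
B.~Simon.
\emph{Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}.
Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
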